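# Gapped photonic topological Anderson insulator at any ratio of symmetry breakings in a two-dimensional atomic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random displacements of one sublattice of a honeycomb atomic array have been found numerically to produce a photonic topological Anderson insulator (TAI). That phase had no bulk gap, and it appeared only when the Zeeman shift $\Delta_{\mathbf B}$ was comparable to the sublattice detuning $\Delta_{AB}$. We treat the same model analytically, keeping retardation, radiative loss and couplings of unlimited range. Taking the known Dirac band structure of the clean lattice as the only input, we prove that weak disorder $W$ replaces $\Delta_{AB}$ by $\Delta_{AB}-\kappa W^2$, and that $\kappa\neq0$ for all sufficiently small lattice spacings. A TAI therefore exists for every ratio $0<|\Delta_{\mathbf B}/\Delta_{AB}|<1$. It has Chern number $\pm1$ and a true gap, with probability close to one for samples up to a size exponentially large in a power of $1/W$.

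## 1. Introduction

Atoms placed much closer together than their resonance wavelength respond to light collectively. In a planar array their excitations form bands, which a magnetic field can make topologically nontrivial [1,2]. For a honeycomb array with two kinds of atoms, the gap is topological when the Zeeman shift $|\Delta_{\mathbf B}|$ exceeds the detuning $|\Delta_{AB}|$ between the sublattices [3,4].

Disorder can also create a topological phase, known as a topological Anderson insulator (TAI) [5]. Groth *et al.* attributed it to a renormalization of the Dirac mass in the Born approximation [6], and Ding and Queiroz applied this approximation to displaced vacancies in a Chern insulator [7]. Simulations show that a finite sample of TAI can be gapped [8]. Bal and Dang [9] and Bal [10] made the Born picture rigorous for self-adjoint differential operators, and Ref. [10] treats both true gaps and gaps filled by rare regions. These theorems do not cover light in an atomic array. There the Hamiltonian is non-Hermitian, the couplings decay as $1/r$, and the spectrum diverges on the light cone. The evidence for a TAI in this system is numerical [3,11]. From the Bott index of about two thousand atoms, Skipetrov and Wulles [11] concluded that the phase needs $|\Delta_{\mathbf B}|$ close to $|\Delta_{AB}|$, and they found a reduced density of states but no gap.

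In this paper we derive the weak-disorder phase diagram for the Hamiltonian and the disorder of Ref. [11]. We show that the two symmetry breakings need not be comparable, and that the TAI can be as widely gapped as a clean topological insulator (TI) in the same field. The mass renormalization is the mechanism of Ref. [6], and the use of local averages to isolate rare regions is close to Ref. [10]. Two steps are specific to light. The divergence on the light cone has a definite sign, which prevents it from closing the gap. It also adds a logarithm to the self-energy, which shows that the mass shift cannot vanish.

## 2. The model

Lengths are in units of the nearest-neighbor distance $a$, and $\varepsilon=k_0a$, where $k_0$ is the resonant wave number. Atoms $A$ occupy a triangular lattice $\{\mathbf R\}$ of spacing $\sqrt3$ and cell area $\Omega$. Atoms $B$ sit at $\mathbf R+\mathbf e_y+\mathbf u_{\mathbf R}$. The in-plane vectors $\mathbf u_{\mathbf R}$ are independent, with uniformly distributed directions and lengths uniform in $[0,W]$. Thus $\langle u_\alpha u_\beta\rangle=\delta_{\alpha\beta}W^2/6$.

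For in-plane dipoles the Hamiltonian is

$$H_u=T_u-b\,\sigma-m\,\tau,\qquad (T_u)_{ij}=T(\mathbf r_i-\mathbf r_j),\qquad T(\mathbf r)=-(\varepsilon^2+\nabla\otimes\nabla)\frac{e^{i\varepsilon r}}{r},\tag{1}$$

with $T(0)=-2i\varepsilon^3/3$. Here $\tau=1$ on $A$, $\tau=-1$ on $B$, and $\sigma=\mp1$ on $\mathbf e_\pm=(\mathbf e_x\pm i\mathbf e_y)/\sqrt2$. An eigenvalue $z$ gives the frequency and decay rate of a quasimode through $\omega-\omega_0-i\Gamma/2=Jz$. The unit is $J=3\Gamma_0/4\varepsilon^3$, where $\Gamma_0$ is the atomic linewidth, and $(b,m)=(\Gamma_0/J)(\Delta_{\mathbf B},\Delta_{AB})$. Up to a constant factor, this is the Hamiltonian of Ref. [11].

The planar Fourier transform of $T$ is

$$\hat T(\mathbf k)=2\pi\Big(s-\frac{\mathbf k^\perp\otimes\mathbf k^\perp}{s}\Big),\qquad s=\sqrt{k^2-\varepsilon^2},\tag{2}$$

where $\mathbf k^\perp=\mathbf e_z\times\mathbf k$, and $s=-i\sqrt{\varepsilon^2-k^2}$ for $k<\varepsilon$. Note that $\operatorname{Re}s\ge0$.

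To isolate the divergence at $s=0$, fix a small $q_0>2\varepsilon$ and a smooth radial cutoff $\chi$, equal to 1 for $k\le q_0$ and to 0 for $k\ge2q_0$. Subtracting from $T$ the kernel with transform $\chi^2\hat T$ leaves a real kernel $T^{\rm n}$. For $r\ge1/2$, this kernel and its derivatives decay faster than any power. Define

$$(F_u\psi)(\mathbf k)=\sqrt{2\pi/\Omega}\sum_j\psi_je^{-i\mathbf k\cdot\mathbf r_j}\quad(k\le2q_0),\qquad \Phi_u=\chi\,\mathbf k^\perp\!\cdot F_u .$$

Then $H_u=H^{\rm r}_u-\Phi_u^\dagger s^{-1}\Phi_u$, where $H^{\rm r}_u=T^{\rm n}_u+F_u^\dagger\chi^2sF_u-b\sigma-m\tau$ is bounded. We add a fifth amplitude $h(\mathbf k)$ per unit cell and work with

$$\mathcal M_u(z)=\begin{pmatrix}H^{\rm r}_u-z&\Phi_u^\dagger\\ \Phi_u&s\end{pmatrix}.\tag{3}$$

Eliminating $h$ returns $H_u-z$, so no approximation is made. Unlike $H_u$, the operator $\mathcal M_u$ is bounded.

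We draw the displacements in a supercell of $L\times L$ cells and repeat it periodically. This amounts to twisted boundary conditions [12], with a twist $\boldsymbol\theta$. Then $\mathcal M_u(z,\boldsymbol\theta)$ is a finite matrix, continuous in $\boldsymbol\theta$. The matrix $H_u(\boldsymbol\theta)$ exists except on the curves where an allowed wave vector has $k=\varepsilon$.

Below, $c$ and $C$ denote positive constants independent of $W$, $L$ and the configuration. Integrals $\int_{\mathbf k}$ are normalized averages over the Brillouin zone.

## 3. Infinite honeycomb lattice without disorder

The subscript 0 will mean $u=0$ and $b=m=0$. Bloch sums carry the phase $e^{-i\mathbf k\cdot(\mathbf r_i-\mathbf r_j)}$. Let $\mathbf d$ run over the vectors from an atom $A$ to all atoms $B$, let $\varphi$ be the polar angle, and put $\mathbf K=(4\pi/3\sqrt3,0)$. Rotation by $2\pi/3$ gives the following selection rules for a term $f(r)e^{il\varphi}$:

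- its sum over $\mathbf d$ with the phase $e^{-i\mathbf K\cdot\mathbf d}$ vanishes unless $l\equiv-1\pmod3$;
- its sum over $\mathbf d$ without the phase, and its sum over $\mathbf R$ with or without the phase, vanish unless $l\equiv0$.

It follows that $\psi_A=(A,\mathbf e_-)$ and $\psi_B=(B,\mathbf e_+)$ are eigenvectors of $H_0(\mathbf K)$ with a common real eigenvalue $E_D$. They have different eigenvalues under the rotation. The reflection $x\to-x$ gives their partners at $-\mathbf K$, with the polarizations exchanged.

In the quasistatic limit $\varepsilon=0$,

$$T(\mathbf r)\mathbf e_\pm=-\frac{\mathbf e_\pm+3e^{\pm2i\varphi}\mathbf e_\mp}{2r^3}.\tag{4}$$

We take one fact about this limit from the literature.

**(D)** *At $\varepsilon=0$, $E_D$ is an eigenvalue of $H_0(\mathbf k)$ only at $\mathbf k=\pm\mathbf K$. There it is doubly degenerate, and the two bands form cones of nonzero slope.*

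This is the band structure computed in Refs. [13,14], and Refs. [1,4] find the same crossing with retardation included. It is a numerical fact about a $4\times4$ matrix with no free parameters. We do not reprove it, and our results are conditional on it.

The zone center can be treated exactly. Put $Z_3=\sum_{\mathbf R\ne0}R^{-3}$. The points $\mathbf R$, $\mathbf d$ and $-\mathbf d$ together form a triangular lattice of unit spacing, and the points with $e^{i\mathbf K\cdot\mathbf R}=1$ form one of spacing 3. At $\varepsilon=0$ this gives

$$E_{\rm even}=-\frac{3\sqrt3+1}{4}Z_3\;<\;E_D=\frac{1-1/\sqrt3}{4}Z_3\;<\;E_{\rm odd}=\frac{3\sqrt3-3}{4}Z_3 .$$

Here $E_{\rm even}$ and $E_{\rm odd}$ are the eigenvalues of $H_0(0)$ for equal and opposite dipoles on $A$ and $B$. Let $S=-1$ on even vectors and $S=1$ on odd ones. Choosing first $q_0$ and then $\varepsilon$ small, we obtain by continuity

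$$\operatorname{Re}\langle S\psi,(H_0^{\rm r}(\mathbf k)-E_D-iy)\psi\rangle\ge c|\psi|^2\qquad(k\le2q_0,\ y\in\mathbb R).\tag{5}$$

Let $\ell(\mathbf k)$ be the distance to the nearest Dirac point.

**Lemma 1.** *For small $\varepsilon>0$ and any fixed $Y$,*

$$\|\mathcal M_0(E_D+iy,\mathbf k)^{-1}\|\le\frac{C}{\ell(\mathbf k)+|y|}\qquad(|y|\le Y).\tag{6}$$

*Proof.* For $k\ge q_0$, $s$ is bounded away from zero. The matrix $H_0(\mathbf k)$ is Hermitian and tends to its quasistatic limit together with its $\mathbf k$-derivatives. The selection rules hold for every $\varepsilon$. Near $\mathbf K$, the block of $H_0-E_D$ on $\psi_A,\psi_B$ therefore has zero diagonal and off-diagonal entries proportional to $q_x\mp iq_y$, up to $O(q^2)$, where $\mathbf q=\mathbf k-\mathbf K$. Hence (D) persists and gives (6).

For $k\le q_0$, the off-diagonal column of $\mathcal M_0$ is the even vector

$$w=\sqrt{2\pi/\Omega}\,\chi\,(\mathbf k^\perp,\mathbf k^\perp).$$

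Suppose $\mathcal M_0(\psi,h)=0$, and take the real part of the scalar product with $(S\psi,h)$. The terms containing $w$ cancel, so (5) gives $c|\psi|^2+\operatorname{Re}s\,|h|^2\le0$. Thus $\psi=0$ and $wh=sh=0$. Since $w$ and $s$ never vanish together, $h=0$. Compactness bounds the inverse. ∎

## 4. Topological properties of light in a disordered lattice

The eigenvalues of $H_u(\boldsymbol\theta)$ are unbounded, so we must first check that a Chern number exists.

**Lemma 2.** *There are $Y,c_0>0$ such that, for small $W,b,m$ and every configuration, $\mathcal M_u(z,\boldsymbol\theta)$ is invertible whenever $|z|\ge Y$ and $\operatorname{Re}z\ge E_D-c_0$.*

*Proof.* The operator $F_0^\dagger$ is a multiple of an isometry onto the even states with $k\le2q_0$. Expanding $e^{-i\mathbf k\cdot\mathbf u}$ in a power series gives $\|F_u-F_0\|\le CW$, and similarly $\|H^{\rm r}_u-H^{\rm r}_0\|\le C(W+|b|+|m|)$. Hence $F_u^\dagger$ is injective. On its range, (5) implies

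$$\operatorname{Re}\langle\psi_1,(H_u^{\rm r}-z)\psi_1\rangle\le-c\|\psi_1\|^2 .$$

Let $(\psi,h)$ be a null vector of $\mathcal M_u$. Write $\psi=\psi_1+\psi_2$, with $\psi_1$ in that range and $\psi_2$ orthogonal to it. Projecting the first row of (3) on the orthogonal complement gives $\|\psi_2\|\le C\|\psi_1\|/(|z|-C)$. The second row gives $\operatorname{Re}\langle\Phi_u\psi_1,h\rangle=-\operatorname{Re}\langle sh,h\rangle\le0$. Pairing the first row with $\psi_1$ then yields $c\|\psi_1\|^2\le C\|\psi_1\|\|\psi_2\|$.

For large $|z|$ these inequalities force $\psi=0$. Then $sh=0$ and $\Phi_u^\dagger h=0$, and injectivity of $F_u^\dagger$ gives $h=0$. ∎

We say that a real $E$ near $E_D$ lies in a *gap* if $\mathcal M_u(z,\boldsymbol\theta)$ is invertible for all $\boldsymbol\theta$ and all $z$ with $\operatorname{Re}z=E$. This is a line gap in the sense of Ref. [15]: no quasimode has the corresponding frequency, whatever its decay rate. In that case set

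$$\mathcal P(\boldsymbol\theta)=1+\frac1{2\pi i}\oint\big[\mathcal M_u(z,\boldsymbol\theta)^{-1}\big]_{\rm atoms}\,dz ,$$

where the contour bounds the region $\operatorname{Re}z>E$, $|z|<Y$. Wherever $H_u(\boldsymbol\theta)$ exists, $\mathcal P$ is its spectral projector on the modes below the gap. Since $\mathcal P$ is continuous, it is a projector on the whole torus of twists. Its Chern number $\mathcal C$ is an integer that cannot change while the gap stays open.

Next we define the coefficient that controls the phase diagram. Expand $\mathcal M_u$ in the displacements, and call the linear and quadratic terms $V_1$ and $V_2$. The Born self-energy per unit $W^2$ is

$$\Sigma=W^{-2}\big\langle V_2-V_1\mathcal M_0(E_D)^{-1}V_1\big\rangle ,$$

averaged over independent displacements on the infinite lattice. The disorder is isotropic, so $\Sigma(\mathbf K)$ has no element between $\psi_A$ and $\psi_B$. Its diagonal elements $\Sigma_A,\Sigma_B$ are the same at $-\mathbf K$, by reflection.

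To write them out, let $\Pi_B$ project on the atoms $B$. Let $D_\alpha(\mathbf k)$ be the Bloch matrix of the derivative $\partial_\alpha$ of the kernel of $H^{\rm r}_0$. The atomic block of $V_1$ is $\sum_\alpha[u_\alpha\Pi_B,D_\alpha]$. For $X=A,B$ we obtain

$$\Sigma_X=\frac16\Big[\delta_{XB}\,\eta-\sum_{\alpha=x,y}\int_{\mathbf k}\xi'_{X\alpha}\,\mathcal M_0(E_D,\mathbf k)^{-1}\xi_{X\alpha}\Big],\tag{7}$$

where

$$\xi_{X\alpha}=\begin{pmatrix}[\Pi_BD_\alpha(\mathbf K)-D_\alpha(\mathbf k)\Pi_B]\psi_X\\-ik_\alpha w^{\mathsf T}\Pi_B\psi_X\end{pmatrix},$$

$$\xi'_{X\alpha}=\psi_X^\dagger\big(\Pi_BD_\alpha(\mathbf k)-D_\alpha(\mathbf K)\Pi_B,\;\;ik_\alpha\Pi_Bw\big),$$

$$\eta=\sum_{\mathbf R\ne0}e^{-i\mathbf K\cdot\mathbf R}\,\mathbf e_+^\dagger\nabla^2T^{\rm n}(\mathbf R)\mathbf e_++\frac{2\pi}\Omega\int_{\mathbf k}k^2\chi^2s .$$

The integral in (7) converges by Lemma 1. Finally, put

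$$\kappa=\frac{J}{2\Gamma_0}\operatorname{Re}(\Sigma_A-\Sigma_B),\qquad \Delta_*=\Delta_{AB}-\kappa W^2,\tag{8}$$

and $\omega_*=\omega_0+J(E_D+x_*)$ with $x_*=W^2\operatorname{Re}(\Sigma_A+\Sigma_B)/2$.

**Theorem.** *Assume (D). For every sufficiently small $\varepsilon>0$:*

**(a)** *$\kappa\neq0$.*

**(b)** *Fix $M>0$. For all sufficiently small $W$ and all $L\ge3W^{-2}$, there is a set of configurations, called regular, whose probability is at least*

$$\exp\big(-L^2e^{-cW^{-1/10}}\big)\;\ge\;1-L^2e^{-cW^{-1/10}}.\tag{9}$$

*Suppose that $|\Delta_{AB}|,|\Delta_{\mathbf B}|\le MW^2$ and that*

$$g:=\big||\Delta_{\mathbf B}|-|\Delta_*|\big|-CW^{21/10}>0 .$$

*Then, for every regular configuration, all frequencies with $|\omega-\omega_*|<g\Gamma_0$ lie in a gap. Its Chern number is*

$$|\mathcal C|=\begin{cases}1,&|\Delta_{AB}-\kappa W^2|<|\Delta_{\mathbf B}|,\\0,&|\Delta_{AB}-\kappa W^2|>|\Delta_{\mathbf B}|.\end{cases}\tag{10}$$

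*The constants and the threshold for $W$ depend only on $\varepsilon$ and $M$.*

Now take any ratio $0<t_0<1$, and choose $\Delta_{AB}=\kappa W^2$ and $|\Delta_{\mathbf B}|=t_0|\Delta_{AB}|$. The clean lattice is a trivial insulator. The disordered one has $|\mathcal C|=1$ and a gap of width at least

$$2\Gamma_0|\Delta_{\mathbf B}|\,\big[1-O(W^{1/10})\big].$$

To leading order this is the widest topological gap of a clean lattice in the same field [4]. It is reached even when time-reversal symmetry is broken arbitrarily more weakly than inversion symmetry.

We prove part (b) in Sec. 5 and part (a) in Sec. 6.

## 5. Bulk modes

We show that $\mathcal M_u(z)$ has a bounded inverse on the infinite periodic lattice. By continuity, it is then invertible at every twist. Write $z=E_D+x+iy$ with $|x|\le CW^2$. By Lemma 2 we may take $|y|\le Y$. Put $\mathcal M_0=\mathcal M_0(E_D+iy)$ and $\mathcal G=\mathcal M_0^{-1}$. Then

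$$\mathcal M_u(z)=\mathcal M_0+V_1+V',\qquad V'=V_2-b\sigma-m\tau-x+O(W^3),\tag{11}$$

where the on-site terms act on the atoms and $\|V'\|\le CW^2$.

Taylor expansion of $T^{\rm n}$ and of $e^{-i\mathbf k\cdot\mathbf u}$ shows that $V_1$ is a finite sum of products $X_1u_\alpha X_2$. Likewise, $V_2$ is a finite sum of products $X_1u_\alpha X_2u_\beta X_3$. Here $u_\alpha$ acts by multiplication in each cell, and the $X_i$ are translation invariant. Their Bloch matrices are Hölder continuous with exponent $1/2$, as $s$ is.

**Regular configurations.** Set

$$\rho=W^{3/2},\qquad\lambda=W^{-1/20},\qquad\rho_j=2^j\rho .$$

Let $P_j$ project on the momenta with $\ell\le\rho_j$. Put $P=P_0$, $Q=1-P$ and $Q_j=P_j-P_{j-1}$.

For $\rho_j$ below a small fixed constant, choose a real filter $f_j(\mathbf R)$ by rescaling a fixed smooth bump in momentum space. Its Fourier transform equals 1 within $2\rho_j$ of $0$ and $\pm\mathbf K$, and vanishes beyond $3\rho_j$. Then

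$$|f_j(\mathbf R)|\le C_n\rho_j^2(1+\rho_jR)^{-n}\quad\text{for all }n.$$

Every momentum transfer within the range of $P_j$ lies where the transform equals 1. For any bounded function $v$ on the lattice, therefore,

$$P_jvP_j=P_j(f_j*v)P_j.\tag{12}$$

Let $\tilde f_j$ be $f_j$ truncated at $R=W^{-2}$. The discarded tail is smaller than any power of $W$. We call a configuration *regular* if, at every site and for all $j,\alpha,\beta$ and all lattice vectors $|\mathbf n|\le4/W$,

$$|\tilde f_j*u_\alpha|\le\lambda W\rho_j,\qquad\Big|\tilde f_0*\Big(u_\alpha\,u_\beta(\cdot-\mathbf n)-\tfrac{W^2}{6}\delta_{\alpha\beta}\delta_{\mathbf n0}\Big)\Big|\le\lambda W^2\rho.\tag{13}$$

Because $L\ge3W^{-2}$, each condition involves only independent displacements, and both filtered quantities have mean zero. If changing the $i$-th independent variable alters a function by at most $c_i$, a deviation $t$ from the mean has probability at most $2\exp(-2t^2/\sum c_i^2)$ [16]. Since $\sum|f_j|^2\le C\rho_j^2$, each condition fails with probability at most $p=2e^{-c\lambda^2}$.

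There are $n\le CL^2W^{-2}$ conditions, and each shares variables with at most $n'=CW^{-6}$ others. When $(1-2p)^{n'}\ge1/2$, the Lovász local lemma [17] states that all of them hold with probability at least $(1-2p)^n$. This gives (9).

**Elimination of momenta away from the cones.** The $X_i$ commute with $P_j$. Equations (12) and (13) therefore give

$$\|P_jV_1P_j\|\le C\lambda W\rho_j.\tag{14}$$

For the remaining values of $j$, where $\rho_j$ is of order one, this follows from $\|V_1\|\le CW$. On the range of $Q_j$, the weight $\ell$ is comparable to $\rho_j$. Summing geometric series, we find

$$\|\ell^{-1/2}QV_1P\|\le C\lambda W\sum_j\rho_j^{1/2}\le C\lambda W,$$

$$\|\ell^{-1/2}QV_1Q\ell^{-1/2}\|\le C\lambda W\sum_{i\le j}(\rho_j/\rho_i)^{1/2}\le C\lambda W^{1/4}.$$

For $V'$, the bound $\ell\ge\rho$ shows that the two corresponding norms are at most $CW^{5/4}$ and $CW^{1/2}$. The same estimates hold with the factors in the opposite order.

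Lemma 1 gives $\|\ell^{1/2}\mathcal GQ\ell^{1/2}\|\le C$. A Neumann series then inverts $Q\mathcal M_uQ$, and

$$\big\|\ell^{1/2}\big[(Q\mathcal M_uQ)^{-1}-\mathcal GQ\big]\ell^{1/2}\big\|\le C\lambda W^{1/4}.$$

So $\mathcal M_u$ is invertible if its Schur complement on the range of $P$ is. Since $\|PV_1P\|\le C\lambda W^{5/2}$ and $\lambda^3W^{9/4}=W^{21/10}$, that complement is

$$\mathcal S=P\big(\mathcal M_0+V'-V_1\mathcal GQV_1\big)P+O(W^{21/10}).\tag{15}$$

If $|y|\ge\rho$, then $\mathcal S-P\mathcal M_0P=O(\lambda^2W^2)$, while the inverse of $P\mathcal M_0P$ is $O(1/\rho)$. Thus $\mathcal S$ is invertible. From now on $|y|\le\rho$.

**Self-averaging.** Put $\rho'=W^{1/5}$. Let $\zeta(\mathbf k)$ rise linearly from 0 at $\ell=\rho'$ to 1 at $\ell=2\rho'$. By (14),

$$\|PV_1\mathcal G(Q-\zeta)V_1P\|\le C\sum_{\rho_j\le4\rho'}\frac{(\lambda W\rho_j)^2}{\rho_j}\le CW^{21/10}.$$

The remaining terms of $P(V_2-V_1\mathcal G\zeta V_1)P$ have the form $X_1Pu_\alpha Xu_\beta PX_3$. By Lemma 1 and the resolvent identity, the Bloch matrix of $X$ has norm at most $C/\rho'$ and Hölder constant at most $C/\rho'^2$.

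Replace $X$ by its Fejér mean of degree $\lfloor1/W\rfloor$. The error is at most $CW^{1/2}/\rho'^2=CW^{1/10}$, and the on-site coefficient $X_{\mathbf 0}$ is unchanged. The Cauchy–Schwarz and Parseval inequalities bound the new hopping coefficients by $\sum_{\mathbf n}\|X_{\mathbf n}\|\le CW^{-6/5}$. Translations commute with $P$, so (12) and the second condition in (13) give

$$Pu_\alpha Xu_\beta P=\tfrac{W^2}6\delta_{\alpha\beta}X_{\mathbf 0}P+O(W^{21/10})+O(\lambda W^2\rho\,W^{-6/5}).$$

The last error is $O(W^{9/4})$. Removing $\zeta$ and setting $y=0$ changes $X_{\mathbf 0}$ by $O(\rho'+\rho/\rho'^2)$. Evaluating $X_1$ and $X_3$ at the nearest Dirac point changes them by $O(\rho^{1/2})$. Altogether,

$$\mathcal S=P\big[\mathcal M_0-b\sigma-m\tau-x+W^2\Sigma(\pm\mathbf K)\big]P+O(W^{21/10}).\tag{16}$$

**The gap.** The leading term of (16) is translation invariant. Near $\nu\mathbf K$, with $\nu=\pm1$, the three components other than the Dirac pair form a block with a bounded inverse. They couple to the pair through terms of order $\rho$. Eliminating them leaves, up to $O(\rho^2)$,

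$$\begin{pmatrix}-(m_*+\nu b)+x_*-x+i\gamma_A&v\\ \bar v&(m_*+\nu b)+x_*-x+i\gamma_B\end{pmatrix}.$$

Here $m_*=\Gamma_0\Delta_*/J$, the numbers $\gamma_X=W^2\operatorname{Im}\Sigma_X-y$ are real, and $v$ is an off-diagonal element of the Hermitian matrix $H_0(\mathbf k)$.

Multiply by $\operatorname{diag}(1,-1)$ and take the Hermitian part, a device also used in Ref. [10]. Both $v$ and $\gamma_X$ drop out. What remains is a definite matrix whose eigenvalues have modulus at least

$$\big||b|-|m_*|\big|-|x-x_*| ,$$

provided this number is positive. When it exceeds $CW^{21/10}$, the error in (16) cannot destroy invertibility. This proves the statement about the gap.

**The Chern number.** For $0\le t\le1$, replace $u$ by $tu$, and add the on-site energy $(1-t^2)W^2\operatorname{Re}\Sigma_X$ to each sublattice $X$. Now $V_1$ and $V_2$ are multiplied by $t$ and $t^2$, and all the estimates hold uniformly in $t$. The values of $m_*$ and $x_*$ do not depend on $t$, so the gap stays open.

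At $t=0$ we reach the clean lattice with detuning $\Delta_*$. Its Chern number follows from Haldane's argument [18], in agreement with Ref. [4]. At $b=0$, reciprocity gives $\mathcal P(-\mathbf k)=\mathcal P(\mathbf k)^{\mathsf T}$, hence $\mathcal C=0$. When $|b|$ passes $|m_*|$, the mass of exactly one cone changes sign, and $\mathcal C$ changes by $\pm1$. This proves (10) and completes part (b). ∎

## 6. Radiative correction to the detuning

The integrand in (7) has no definite sign, so $\kappa$ might in principle vanish. We exclude this by showing that

$$\Sigma_A-\Sigma_B=a_1(\varepsilon)+a_2(\varepsilon)\,\varepsilon^4\ln\varepsilon,\qquad a_2(0)>0,\tag{17}$$

with $a_1$ and $a_2$ analytic at $\varepsilon=0$.

Part (a) follows from (17). If the Taylor series of $\operatorname{Re}a_1$ has a nonzero term of degree at most three, the lowest such term dominates as $\varepsilon\to0$. Otherwise the logarithm dominates. In either case $\kappa\ne0$ for all small $\varepsilon>0$.

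**Analytic terms.** We use a standard consequence of Ewald summation [19]. For small $\varepsilon$, the Bloch sums of $T$ and its derivatives are analytic in $\varepsilon^2$ away from $\mathbf k=0$. Near $\mathbf k=0$ they are analytic in $(\mathbf k,\varepsilon^2)$ once the zeroth diffraction order, given by (2), is removed.

Fix a small $k_1<q_0$. For $k\ge k_1$, the cone structure used in Lemma 1 persists for small complex $\varepsilon^2$. The integrand of (7) is thus analytic in $\varepsilon^2$ and bounded by $C/\ell$. This region contributes only to $a_1$.

For $k<k_1$, fix the direction of $\mathbf k$ and regard $k$, $s$ and $\varepsilon^2$ as independent variables. The vectors $\xi$, $\xi'$, $w$ and the matrix $G=(H^{\rm r}_0-E_D)^{-1}$ are analytic in them. Average over $k\to-k$, as the angular integral allows, and then substitute $k^2=s^2+\varepsilon^2$. An analytic function becomes an analytic function of $(s,\varepsilon^2)$.

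The radial measure is $k\,dk=s\,ds$. The path runs from $s=-i\varepsilon$ through $0$ to $s_1=\sqrt{k_1^2-\varepsilon^2}$. Any analytic integrand therefore contributes only to $a_1$. This applies in particular to $\eta$.

**The logarithm.** Label the atomic and fifth components by "at" and $h$. Block inversion gives

$$\xi'\mathcal M_0^{-1}\xi=\xi'_{\rm at}G\xi_{\rm at}+\frac{(\xi'_{\rm at}Gw-\xi'_h)(w^{\mathsf T}G\xi_{\rm at}-\xi_h)}{\delta},\qquad\delta=s-w^{\mathsf T}Gw.\tag{18}$$

The first term is analytic. The denominator is even in $k$, because $G(-\mathbf k)=G(\mathbf k)^{\mathsf T}$.

At $k=s=\varepsilon=0$, $G$ acts on even vectors as $-1/\mu$, where $\mu=E_D-E_{\rm even}>0$. Hence

$$\delta=s+k^2\big[\beta+O(|s|+\varepsilon^2)\big],\qquad\beta=\frac{4\pi}{\Omega\mu}.$$

Near the origin, $\delta$ has a single simple zero $s_0=-\beta\varepsilon^2+O(\varepsilon^4)$. It lies off the integration path, and $k^2=\varepsilon^2+O(\varepsilon^4)$ there.

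Let $\mathbf p_{X\alpha}$ be the sum of the $A$ and $B$ components of $\xi_{X\alpha}$ at $k=\varepsilon=0$. At that point $\xi'=\xi^\dagger$, and near it $\xi_h,\xi'_h=O(k^2)$. With $\mathbf t=\mathbf k^\perp/k$, the even part of the numerator in (18) is

$$k^2\Big[\frac{2\pi}{\Omega\mu^2}|\mathbf t\cdot\mathbf p_{X\alpha}|^2+O(|s|+\varepsilon^2)\Big].$$

After multiplication by $s$, the residue at $s_0$ is analytic in $\varepsilon^2$ and equals

$$-\frac{2\pi\beta}{\Omega\mu^2}|\mathbf t\cdot\mathbf p_{X\alpha}|^2\varepsilon^4+O(\varepsilon^6).$$

Subtracting the pole leaves an analytic integrand. The pole itself gives

$$\int_{-i\varepsilon}^{s_1}\frac{ds}{s-s_0}=\ln(s_1-s_0)-\ln(-i-s_0/\varepsilon)-\ln\varepsilon ,$$

where the first two terms are analytic in $\varepsilon$. The angular integral of $|\mathbf t\cdot\mathbf p|^2$ is $\pi|\mathbf p|^2$, and the measure carries the factor $\Omega/4\pi^2$. We arrive at (17), with

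$$a_2(0)=\frac{\beta}{12\mu^2}(I_B-I_A),\qquad I_X=\sum_\alpha|\mathbf p_{X\alpha}|^2.\tag{19}$$

**Comparison of the two sublattices.** From the definition of $\xi$,

$$\mathbf p_{A\alpha}=\sum_{\mathbf d}e^{-i\mathbf K\cdot\mathbf d}\,\partial_\alpha T(\mathbf d)\mathbf e_-,$$

$$\mathbf p_{B\alpha}=\sum_{\mathbf d}\partial_\alpha T(\mathbf d)\mathbf e_++\sum_{\mathbf R\ne0}e^{-i\mathbf K\cdot\mathbf R}\,\partial_\alpha T(\mathbf R)\mathbf e_+ ,$$

with $T$ given by (4). These sums converge absolutely. For $\partial_\pm=(\partial_x\pm i\partial_y)/2$ we have

$$\partial_\pm\frac{e^{il\varphi}}{r^3}=-\frac{3\pm l}{2}\,\frac{e^{i(l\pm1)\varphi}}{r^4},\qquad\sum_\alpha|\partial_\alpha f|^2=2\sum_\pm|\partial_\pm f|^2 .$$

The selection rules leave two terms with coefficient $3/4$ in $\mathbf p_A$, and one term with coefficient $15/4$ in $\mathbf p_B$. Thus

$$I_A=\frac94\Big|\sum_{\mathbf d}\frac{e^{-i\varphi-i\mathbf K\cdot\mathbf d}}{d^4}\Big|^2,\qquad I_B=\frac{225}8\Big|\sum_{\mathbf d}\frac{e^{3i\varphi}}{d^4}+\sum_{\mathbf R\ne0}\frac{e^{3i\varphi-i\mathbf K\cdot\mathbf R}}{R^4}\Big|^2 .$$

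The sum of $r^{-4}$ over a triangular lattice of unit spacing is the classical series

$$Z_4=\pi^2\big(1-2^{-2}+4^{-2}-5^{-2}+7^{-2}-\cdots\big)<8 .$$

The decomposition used in Sec. 3 gives $\sum R^{-4}=Z_4/9$ and $\sum d^{-4}=4Z_4/9$. In $I_B$, the three nearest neighbors have the same phase and contribute 3 in modulus. All other terms contribute at most $5Z_4/9-3$. Therefore

$$I_A<\frac94\Big(\frac{32}9\Big)^2<29,\qquad I_B>\frac{225}8\Big(\frac{14}9\Big)^2>68 .$$

So $a_2(0)>0$, which completes the proof of the theorem. ∎

## 7. Discussion

Displacing only the atoms $B$ breaks inversion symmetry on average, and the resulting detuning can cancel the bare one. Let $0<|\Delta_{\mathbf B}|<|\Delta_{AB}|$ and $\kappa\Delta_{AB}>0$. To leading order in small detunings, the TAI occupies the window

$$\frac{|\Delta_{AB}|-|\Delta_{\mathbf B}|}{|\kappa|}<W^2<\frac{|\Delta_{AB}|+|\Delta_{\mathbf B}|}{|\kappa|},\tag{20}$$

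with gapped trivial phases on both sides. For the opposite sign of $\Delta_{AB}$, weak disorder widens the trivial gap. By inversion symmetry, the TAI is then obtained by displacing the atoms $A$ instead.

The path used at the end of Sec. 5 changes only the displacements and the two atomic frequencies. It joins the TAI to a clean TI without closing the gap. In the present regime, this proves the identification of the two phases made numerically in Ref. [11].

The restriction to regular configurations cannot simply be dropped. The segment $tu$, taken without the compensating energies, stays within the support of the disorder and ends at the trivial clean lattice. The gap must close somewhere along it. This is the rare-region obstruction of Ref. [10]. Equation (9) bounds its cost: excluding irregular patches removes an entropy of at most $e^{-cW^{-1/10}}$ per cell, and leaves a true gap at arbitrarily large $L$.

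Our results do not conflict with the data of Ref. [11]. Those were obtained at $\Delta_{AB}=5$, where the phase appears only at rather strong disorder. The need for comparable symmetry breakings is a feature of that parameter range and not of the model.

The theorem has limits. It rests on the published band structure (D). It is asymptotic, with detunings of order $W^2$, and we have not computed the thresholds for $\varepsilon$ and $W$. We prove that $\kappa$ is nonzero and give it as the integral (7), but we do not determine its value or sign. The onset at $W\simeq0.2$ reported in Ref. [11] for $\Delta_{AB}-\Delta_{\mathbf B}=1$ would correspond to $\kappa\approx25$, although we have not shown that (20) applies there. Finally, our invariant is the Chern number under twisted boundary conditions. We make no claim about edge modes, localization, or the Bott index of an open sample.

## 8. Conclusions

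Given the Dirac band structure of the clean lattice, weak positional disorder provably creates a photonic TAI in a deeply subwavelength honeycomb atomic array, with the full radiative interaction included. To leading order the phase boundary is $|\Delta_{AB}-\kappa W^2|=|\Delta_{\mathbf B}|$, with $\kappa\ne0$. The phase exists for any nonzero ratio of Zeeman shift to detuning below one. For regular configurations it has Chern number $\pm1$ and a gap whose width reaches $2\Gamma_0|\Delta_{\mathbf B}|$ to leading order.

## References

1. J. Perczel *et al.*, Phys. Rev. Lett. **119**, 023603 (2017).
2. R. J. Bettles *et al.*, Phys. Rev. A **96**, 041603(R) (2017).
3. S. E. Skipetrov and P. Wulles, "Topological transitions and Anderson localization of light in disordered atomic arrays", arXiv:2112.14673.
4. P. Wulles and S. E. Skipetrov, "Topological photonic band gaps in honeycomb atomic arrays", arXiv:2308.13423.
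5. J. Li, R.-L. Chu, J. K. Jain and S.-Q. Shen, Phys. Rev. Lett. **102**, 136806 (2009).
6. C. W. Groth *et al.*, Phys. Rev. Lett. **103**, 196805 (2009).
7. P. Ding and R. Queiroz, "Vacancy-driven topological transition of a Chern insulator", arXiv:2610.30241.
8. D. Xu *et al.*, "Phase structure of the topological Anderson insulator", arXiv:1201.4224.
9. G. Bal and T. Dang, "Topological Anderson insulators by homogenization theory", arXiv:2311.15678.
10. G. Bal, "Homogenization theory of topological Anderson insulators: genuine gaps and pseudo-gaps", arXiv:2610.38150.
11. S. E. Skipetrov and P. Wulles, "Photonic topological Anderson insulator in a two-dimensional atomic lattice", arXiv:2212.05046.
12. Q. Niu, D. J. Thouless and Y.-S. Wu, Phys. Rev. B **31**, 3372 (1985).
13. D. Han *et al.*, "Dirac spectra and edge states in honeycomb plasmonic lattices", arXiv:0810.4200, Fig. 1(c).
14. F. Fernique and G. Weick, "Plasmons in two-dimensional lattices of near-field coupled nanoparticles", arXiv:1905.06727, Fig. 3(d).
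15. K. Kawabata, K. Shiozaki, M. Ueda and M. Sato, Phys. Rev. X **9**, 041015 (2019).
16. C. McDiarmid, "On the method of bounded differences", in *Surveys in Combinatorics* (Cambridge University Press, 1989).
17. N. Alon and J. H. Spencer, *The Probabilistic Method* (Wiley), Lemma 5.1.1.
18. F. D. M. Haldane, Phys. Rev. Lett. **61**, 2015 (1988).
19. C. M. Linton, "Lattice sums for the Helmholtz equation", SIAM Rev. **52**, 630 (2010).
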